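\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand\eps{\varepsilon}
\newcommand\GG{\mathbb G}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\BP{\mathrm{BP}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\TV[1]{\left\|{#1}\right\|_{\mathrm{TV}}}

\begin{document}

\title{Bethe states of random factor graphs with hard constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan and Perkins showed that the Gibbs measure of a Poisson or regular random factor graph with positive weights splits into few Bethe states, each described by an approximate Belief Propagation fixed point. We prove that no hypothesis on the weights is needed: they may vanish, differ from node to node and depend arbitrarily on the size of the graph. The result holds for every sparse degree sequence, and the probability that $L$ states do not suffice decays faster than any power of $L$. In particular, it applies to the solutions of random $k$-SAT and graph coloring instances at every density. The usual cavity messages can fail in this generality. We construct the messages instead from an exchange property of pinned partition functions.
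\end{abstract}

\maketitle

\section{Introduction}

The cavity method of statistical physics describes the Gibbs measure of a spin system on a sparse random graph as a mixture of \emph{Bethe states}~\cite[Chapter~19]{MM}. Within such a state distant spins are independent. Moreover, the spins in a bounded tree behave as if the rest of the graph acted on them through independent messages, and these messages solve the Belief Propagation equations. Many of the best known predictions of the method concern random constraint satisfaction problems, whose Gibbs measure is the uniform distribution on the solutions~\cite{pnas}.

Coja-Oghlan and Perkins proved that such a decomposition exists for Poisson random factor graphs with finitely many strictly positive weight functions~\cite{CP}. They later treated regular factor graphs whose weights are positive and satisfy a moment condition~\cite{CPreg}. Positivity is central to their approach. It ensures that cutting a small piece out of the graph changes every probability by a bounded factor, so that information about the graph with the cavity carries over to the graph itself. By contrast, one hard constraint can rule out nearly all of the probability mass. Hence these theorems do not apply to the solutions of a constraint satisfaction problem. In this paper we remove all assumptions on the weights.

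We illustrate the result with graph coloring. Let $\GG=\GG(n,d/n)$ be the Erd\H os--R\'enyi graph and let $q\geq3$. If $\GG$ is $q$-colorable, let $\mu$ be the uniform distribution on its proper $q$-colorings. A family $\nu$ of \emph{messages} assigns two distributions $\nu_{v\to a},\nu_{a\to v}$ on the colors to each vertex $v$ and each edge $a=\{v,w\}$ at $v$. Belief Propagation maps $\nu$ to
\[
\hat\nu_{a\to v}(s)=\frac{1-\nu_{w\to a}(s)}{q-1},\qquad
\hat\nu_{v\to a}(s)\propto\prod_{b\ni v,\ b\neq a}\nu_{b\to v}(s).
\]
The messages also predict the distribution of the colors in the depth-$r$ neighborhood $\nabla_{u,r}$ of a vertex $u$, namely
\[
\bar\mu^\nu_{u,r}(\sigma)\propto\mathbf 1\{\sigma\text{ is a proper coloring of }\nabla_{u,r}\}
\prod_{\substack{a=\{v,w\}\\ v\in\nabla_{u,r},\ w\notin\nabla_{u,r}}}\nu_{a\to v}(\sigma_v).
\]

\begin{theorem}\label{thmCol}
Fix $q\geq3$ and $d,r,\eps>0$, and let $L=L(n)\to\infty$. With probability $1-o(1)$, either $\GG$ is not $q$-colorable or there are at most $L$ disjoint sets of proper colorings, of total mass at least $1-\eps$, such that each of these sets $S$ admits messages $\nu$ with
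\begin{enumerate}[(i)]
\item $\sum_{v\in a}\big(\TV{\nu_{v\to a}-\hat\nu_{v\to a}}+\TV{\nu_{a\to v}-\hat\nu_{a\to v}}\big)\leq\eps n$,
\item $\sum_u\TV{\mu_{\nabla_{u,r}}[\,\cdot\,|S]-\bar\mu^\nu_{u,r}}\leq\eps n$,
\item $\sum_{v<w}\TV{\mu_{v,w}[\,\cdot\,|S]-\mu_v[\,\cdot\,|S]\otimes\mu_w[\,\cdot\,|S]}\leq\eps n^2$.
\end{enumerate}
\end{theorem}

There is no restriction on $d$. Thus the theorem covers the condensed and frozen phases, up to and including the colorability threshold. It is a special case of our main result, Theorem~\ref{thmMain}, which allows arbitrary non-negative weights and any sparse degree sequence. That theorem also bounds the failure probability by $L^{-\omega(1)}$. With $\exp(o(n))$ states, this is strong enough to let the weights be picked from a finite list \emph{after} the graph has been revealed (Corollary~\ref{corAdv}).

In~\cite{CP,CPreg} the messages are marginals of the model with a few constraints deleted. We recover this description for positive weights (Corollary~\ref{corSoft}), but with hard constraints it can be false (Example~\ref{exMatch}). So the messages have to come from somewhere else. Section~\ref{secEx} develops the tool that produces them. Section~\ref{secBethe} states and proves the main result.

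\subsection*{Notation and preliminaries}
Let $\Omega$ be a set of $q\geq2$ spins. We use Forney's normal form of factor graphs~\cite{Forney}, in which spins sit on edges. A \emph{template} consists of left nodes and right nodes. Each node $u$ has a non-empty ordered set $H_u$ of half-edges, whose size is the degree of $u$, and a weight function $\psi_u:\Omega^{H_u}\to[0,\infty)$. There are $N$ half-edges on each side. A \emph{wiring} $G$ is a bijection between the left and the right half-edges. We write $\bar h$ for the partner of $h$ and $E$ for the set of edges $\{h,\bar h\}$. For $\sigma\in\Omega^E$ let $\sigma_h$ be the spin of the edge containing $h$, and set
\[
Z(G)=\sum_{\sigma\in\Omega^E}\prod_u\psi_u(\sigma|_{H_u}),\qquad
\mu_G(\sigma)=\frac1{Z(G)}\prod_u\psi_u(\sigma|_{H_u})\quad\text{if }Z(G)>0.
\]
A subscript $F\subseteq E$ on a measure denotes the marginal on $F$.

We consider sequences of templates, indexed by $n$, with $N\to\infty$. `A.a.s.' means with probability tending to one. For random variables with values in the compact space $[0,\infty]$ we write $x\approx y$ if $(1+x)^{-1}-(1+y)^{-1}\to0$ in probability. If $x$ is tight, this just says that $x-y\to0$ in probability. Logarithms are natural.

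\section{The exchange property}\label{secEx}

\subsection{Ratios of pinned partition functions}\label{secRatios}
Fix integers $\Delta,R\geq1$ and a constant $C>0$. A node is \emph{light} if its degree is at most $\Delta$. The \emph{ball} $\nabla(e)$ of an edge $e$ consists of $e$ and of all edges incident with a path of at most $R$ light nodes that starts at an endpoint of $e$. A ball has at most $B=B(\Delta,R)$ edges, and $f\in\nabla(e)$ if and only if $e\in\nabla(f)$.

Let $T=T(n)\to\infty$ be integers with $(B+2)T\leq N/3$. Throughout this section $G$ is a random wiring such that $Z(G)>0$ always and
\begin{equation}\label{eqDensity}
\pr[G=G_0]\leq e^{CT}/N!\qquad\text{for every wiring }G_0.
\end{equation}
Choose $J\in\{0,\ldots,T-1\}$ and $T'\in\{T+1,\ldots,2T\}$ uniformly and independently. Let $P^\circ$ be the union of the balls of $J$ independent uniformly random edges, and let $D$ be a uniformly random set of $T'$ edges outside $P^\circ$. The edges in $P=P^\circ\cup D$ are \emph{pinned}; note that $|P|\leq(B+2)T$. Edges or half-edges drawn uniformly and independently outside $P$ are called \emph{generic}.

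Draw $\sigma$ from $\mu_G$, independently of $P$ given $G$. For $A\subseteq E$ let $\mu^A$ be $\mu_G$ conditioned on agreeing with $\sigma$ on $A$. If $A$ and $F$ are chosen without looking at $\sigma$, and $|F|\leq j$, then
\begin{equation}\label{eqTight}
\pr\big[\mu^A_F(\sigma|_F)\leq\eta\big]\leq q^{j}\eta\qquad(\eta>0).
\end{equation}
Hence for bounded $F$ the normalized marginals
\[
\beta_F(t)=\mu^P_F(t)/\mu^P_F(\sigma|_F)\qquad(t\in\Omega^F)
\]
are tight. The following is a version of the well-known pinning lemma.

\begin{proposition}\label{propPin}
Let $k$ be fixed and let $f_1,\ldots,f_k$ be generic edges. The total variation distance between the joint law under $\mu^P$ of the spins on $\nabla(f_1),\ldots,\nabla(f_k)$ and the product $\bigotimes_i\mu^P_{\nabla(f_i)}$ tends to zero in probability.
\end{proposition}

We also need to give different spins to the two halves of an edge. Let $A\subseteq E$ and let $\tau$ assign spins to the half-edges of $A$, possibly with $\tau_h\neq\tau_{\bar h}$. Let $Z(A,\tau)$ be the sum, over all assignments of spins to the edges outside $A$, of the product of all node weights, where the half-edges of $A$ carry $\tau$. This sum does not depend on how the half-edges of $A$ are paired with each other.

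A \emph{modification} $X$ is a map from a set of half-edges to $\Omega$. Let $E(X)$ be the set of edges that meet its domain, and let $\sigma^X$ be $\sigma$ overwritten by $X$. Define
\[
r_A(X)=\frac{Z(A\cup E(X),\sigma^X)}{Z(A\cup E(X),\sigma)},\qquad r(X)=r_P(X).
\]
The denominator is positive. If $X$ assigns $t\in\Omega^F$ to both halves of the edges in a set $F\subseteq E\setminus P$, then $r(X)=\beta_F(t)$.

To define the \emph{branch} of a half-edge $h$, delete $P$ and the edge of $h$. The branch consists of $h$ and of both halves of every remaining edge that is incident with a path of at most $R$ light nodes starting at the node of $h$. A \emph{patch at $h$} is a modification whose domain contains $h$ and lies in the branch of $h$. The simplest patch is $h\mapsto s$. We write $r(X,Y)$ for $r(X\cup Y)$.

The main result of this section sorts the half-edges into few classes. Within a class, changing one half-edge has the same effect as changing another, up to a scalar. This remains true when further changes are made directly across the two edges.

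\begin{theorem}\label{thmEx}
Along a subsequence there are numbers $\gamma_n\to0$ and random labels $\lambda(h,s)\in\{0,1,2,\ldots\}$ and $c(h,s)>0$, defined for all unpinned half-edges $h$ and all $s\in\Omega$, with the following properties. For an edge $e=\{h,\bar h\}$ let $V_h=V_{\bar h}=\{s:\beta_e(s)\geq\gamma_n\}$.
\begin{enumerate}[(i)]
\item For a generic half-edge $h$ with edge $e$, the variables $\lambda(h,s)$, $\log c(h,s)$ and $\max_{s\in V_h}|\log\beta_e(s)|$ are tight. A.a.s.\ $\lambda(h,s)\neq0$ for all $s\in V_h$.
\item Let $k\geq2$ be fixed and let $h_1,\ldots,h_k$ be generic. On the event $\lambda(h_1,s)=\lambda(h_2,s)\neq0$,
\[
\frac{r(h_1\mapsto s,Y)}{c(h_1,s)}\approx\frac{r(h_2\mapsto s,Y)}{c(h_2,s)}
\]
simultaneously for all unions $Y$ of disjoint patches at some of $\bar h_1,\bar h_2,h_3,\bar h_3,\ldots,h_k,\bar h_k$.
\end{enumerate}
\end{theorem}

We call the spins in $V_h$ \emph{visible}. The spin $\sigma_h$ is always visible.

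\medskip\paragraph{\em Related work}
Pinning goes back to Montanari~\cite{Andrea} and to Raghavendra and Tan~\cite{RT}. Its use for random factor graphs was developed in~\cite{CKPZ,CP}. Those arguments control marginals, whereas Lemma~\ref{lemStable} controls ratios of partition functions. Limiting exchangeable arrays were used for diluted models by Panchenko~\cite{Pan13}. Lemma~\ref{lemAC} compares the entropy of a wiring with that of the spins, in the spirit of the entropy inequalities for random regular graphs~\cite{BS}.

\subsection{Proof of Proposition~\ref{propPin}}
We first show that additional generic pins do not affect the ratios.

\begin{lemma}\label{lemStable}
Let $f_1,\ldots,f_{2k}$ be generic edges. Then $r_{P\cup A}(X)\approx r(X)$, simultaneously for all $X$ with $E(X)\subseteq\bigcup_{i\leq k}\nabla(f_i)$ and all $A\subseteq\bigcup_{i>k}\nabla(f_i)$.
\end{lemma}
\begin{proof}
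Since $|P|\leq N/3$, we may draw the $f_i$ uniformly from all of $E$. Condition on $G,T',f_1,\ldots,f_k$ and fix one of the boundedly many $X$. For $A_1\subseteq A_2$, summing over the additional spins gives
\[
\Erw\big[r_{A_2}(X)\,\big|\,\sigma|_{A_1\cup E(X)}\big]\leq r_{A_1}(X).
\]
Indeed, the denominator of $r_{A_2}(X)$ cancels against the conditional probability, and the only terms missing are those of probability zero. By Jensen's inequality, $W_A=(1+r_A(X))^{-1}$ is a $[0,1]$-valued submartingale along increasing sets. Therefore
\begin{equation}\label{eqSub}
\Erw(W_{A_2}-W_{A_1})^2\leq\Erw W_{A_2}^2-\Erw W_{A_1}^2 .
\end{equation}
Let $e_1,e_2,\ldots$ be independent uniform edges, and order $E$ at random. Let $P_j$ consist of the balls of $e_1,\ldots,e_j$ and the first $T'$ edges outside these balls. The sets $P_j$ increase with $j$, and we may take $P=P_J$ and $f_{k+i}=e_{J+i}$. Then $P\cup A\subseteq P_{J+k}$ for each of the boundedly many $A$. So \eqref{eqSub} and telescoping yield
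\[
\Erw(W_{P\cup A}-W_P)^2\leq\frac1T\sum_{j=0}^{T-1}\big(\Erw W_{P_{j+k}}^2-\Erw W_{P_j}^2\big)\leq\frac kT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPin}]
Let $F=\nabla(f_1)\setminus P$ and $A=\bigcup_{i>1}\nabla(f_i)$. These sets are disjoint a.a.s. Apply Lemma~\ref{lemStable} to the modification that assigns $t\in\Omega^F$ to both halves of the edges in $F$. As $\beta_F$ is tight, we obtain
\[
\mu_F^{P\cup A}(t)/\mu_F^{P\cup A}(\sigma|_F)-\beta_F(t)\to0
\]
in probability. Normalizing gives $\Erw\TV{\mu^{P\cup A}_F-\mu^P_F}\to0$. Thus the spins on $F$ are asymptotically independent of those on $A$. Now use induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmEx}}
There are two ingredients. The first is that moving both halves of an edge to a likely spin only rescales the other ratios.

\begin{lemma}\label{lemNeutral}
Fix $\gamma>0$ and $s\in\Omega$, and let $f=\{h,\bar h\},f_1,\ldots,f_k$ be generic. On the event $\beta_f(s)\geq\gamma$,
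\[
r(h\mapsto s,\bar h\mapsto s,Y)\approx\beta_f(s)\,r(Y)\qquad\text{for all $Y$ with }E(Y)\subseteq\textstyle\bigcup_i\nabla(f_i).
\]
\end{lemma}
\begin{proof}
Let $X=(h\mapsto s,\bar h\mapsto s)$ and $A=P\cup E(Y)$. A.a.s.\ $f\notin A$. For a spin $s'$ with $\mu_f^A(s')>0$, let $r^{s'}(Y)$ be the value that $r_{P\cup\{f\}}(Y)$ takes when $\sigma_f=s'$. If $\mu^A_f(s)>0$, then by definition
\[
r(X,Y)=r^s(Y)\,r_A(X).
\]
Lemma~\ref{lemStable} gives $r_A(X)\approx\beta_f(s)$. Given the spins on $A$, the spin $\sigma_f$ has law $\mu_f^A$. So the same lemma also gives
\[
\sum_{s'}\mu_f^A(s')\,\big|(1+r^{s'}(Y))^{-1}-(1+r(Y))^{-1}\big|\to0
\]
in probability. By \eqref{eqTight}, the weight $\mu_f^A(s)=r_A(X)\mu^A_f(\sigma_f)$ is bounded away from zero in probability on our event. Hence $r^s(Y)\approx r(Y)$ there. Since $\beta_f(s)$ is tight and at least $\gamma$, we may multiply the two estimates.
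\end{proof}

The second ingredient is that the two halves of an edge resemble two unrelated half-edges. We express this in terms of arrays. Using the orders on the sets $H_u$, we name each member of the branch of $h$ by a walk that leads to it from $h$. Thus patches are described by the elements of a fixed finite set.

The \emph{array} of a list of half-edges is the family of all values $r(Y)$, where $Y$ runs over the descriptions of finitely many patches at distinct positions in the list. We put $r(Y)=0$ if a name refers to no half-edge or if two names refer to the same one. Arrays are elements of a countable power of $[0,\infty]$, which is compact and metrizable.

Let $h_i,h_i',g_i$ ($i\geq1$) be independent generic half-edges. Pass to a subsequence along which, for all $k$, the arrays of
\[
(h_1,\bar h_1,\ldots,h_k,\bar h_k,g_1,g_2,\ldots)\qquad\text{and}\qquad(h_1,h_1',\ldots,h_k,h_k',g_1,g_2,\ldots)
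\]
converge in distribution. Call the limits $\cA_k$ and $\cA_k'$, and identify the position of $\bar h_i$ with that of $h_i'$.

\begin{lemma}\label{lemAC}
The law of $\cA_k$ is absolutely continuous with respect to the law of $\cA'_k$.
\end{lemma}
\begin{proof}
Truncate both lists after $g_m$. We first claim that the limits do not change if we draw the half-edges from $D$ instead. To see this, add the boundedly many sampled edges to $D$. A.a.s.\ this changes no branch. In an entry $r(Y)$, the sampled edges that carry a patch belong to $E(Y)$ already, and pinning the others is immaterial by Lemma~\ref{lemStable}. Moreover, because $T'$ is uniform on an interval of length $T$, the enlarged set with its new edges marked is within total variation distance $o(1)$ of $D$ with uniformly random edges marked. This proves the claim.

Let $\pi$ be the wiring of the half-edges of $D$. Let $\omega_0$ record $J$, $T'$, the centers of the $J$ balls, the set of half-edges of $D$ and the wiring outside $D$. Let $\omega=(\omega_0,\sigma)$, where $\sigma$ is viewed as a function on half-edges. The array of a list of half-edges of $D$ is determined by $\omega$ and the list, because branches do not cross pinned edges and $Z(A,\tau)$ ignores the pairing inside $A$.

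If $G$ were uniform, then $\pi$ would be uniform given $\omega_0$, since rewiring $D$ does not affect $P^\circ$. By \eqref{eqDensity} and the chain rule, the relative entropy of $\pi$ given $\omega_0$ with respect to the uniform distribution is therefore at most $CT$ on average. Revealing $\sigma$ on the half-edges of $P$ adds at most $2|P|\log q$. The rest of $\sigma$ is then conditionally independent of $\pi$. Consequently, the conditional law of $\pi$ given $\omega$ has entropy $\log T'!-\kappa(\omega)$, where $\kappa\geq0$ and $\Erw\kappa=O(T)$.

Han's inequality says that a uniformly chosen subfamily of $k$ out of $T'$ random variables carries, on average, at least a fraction $k/T'$ of their joint entropy. So the partners of $k$ distinct random left half-edges of $D$ have conditional entropy at least
\[
\frac k{T'}(\log T'!-\kappa)\geq k\Big(\log T'-1-\frac\kappa{T'}\Big).
\]
We may take the edges of $h_1,\ldots,h_k$ to be distinct, as they are a.a.s. Then, given $\omega$, the tuple $(h_1,\bar h_1,\ldots,h_k,\bar h_k)$ has average relative entropy $O(k)$ with respect to $2k$ independent uniform half-edges of $D$. Appending the independent $g_i$ does not change this bound, and passing to arrays cannot increase it. Relative entropy is lower semicontinuous under weak convergence, and the bound does not depend on $m$. Letting $n\to\infty$ and then $m\to\infty$, we find that $\cA_k$ has finite relative entropy with respect to $\cA_k'$.
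\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEx}]
We start with $\cA'_k$, whose law is invariant under finite permutations of the positions. We use the following consequence of de Finetti's theorem: of an infinite exchangeable sequence of events, almost surely either none or infinitely many occur.

For collections of patches $X,X'$ and $c\in(0,\infty)$, write $X\sim cX'$ if
\begin{equation}\label{eqSim}
r(X,Y)=c\,r(X',Y)
\end{equation}
for all $Y$ on positions not used by $X$ or $X'$. Almost surely the following two statements hold.
\begin{enumerate}[(a)]
\item For all $X,X',c$: if \eqref{eqSim} holds for all $Y$ on the unused positions $g_i$, then $X\sim cX'$.
\item If $(h_1\mapsto s,h_1'\mapsto s)\sim b\,\emptyset$ for some $b\in(0,\infty)$, then $(h_1\mapsto s)\sim c\,(g_i\mapsto s)$ for some $i$ and $c$.
\end{enumerate}
For (a), fix $Y$ and a set $O$ from a countable base of $[0,\infty]^2$. Let $Y_1,Y_2,\ldots$ be copies of $Y$ on disjoint sets of fresh positions $g_i$. By exchangeability, if $(r(X,Y),r(X',Y))\in O$, then the same is true for some $Y_j$. As $\{(x,y):x=cy\}$ is closed in $[0,\infty]^2$, statement (a) follows.

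For (b), consider the events that $(x\mapsto s,h_1'\mapsto s)$ is equivalent to some multiple of $\emptyset$, for $x=h_1,g_1,g_2,\ldots$. They are exchangeable. So the hypothesis of (b) yields $i$ and $b'$ with $(g_i\mapsto s,h_1'\mapsto s)\sim b'\,\emptyset$. For $Y$ on the other positions $g_j$ we obtain
\[
b\,r(g_i\mapsto s,Y)=r(h_1\mapsto s,h_1'\mapsto s,g_i\mapsto s,Y)=b'\,r(h_1\mapsto s,Y).
\]
Together with (a) this proves (b).

Now let $\lambda(h_j,s)$ be the least $i$ for which there is $c\in(0,\infty)$ such that $r(h_j\mapsto s,Y)=c\,r(g_i\mapsto s,Y)$ for all $Y$ on the other positions $g_{i'}$. Let $c(h_j,s)$ be this constant, or $1$ if it is not unique. If there is no such $i$, put $\lambda=0$ and $c=1$. These labels are Borel functions of the subarray on $(h_j,g_1,g_2,\ldots)$.

By Lemma~\ref{lemAC}, statements (a) and (b) also hold almost surely in $\cA_k$, with $\bar h_j$ in place of $h_j'$. In $\cA_k$ the entry $\beta=r(h_1\mapsto s,\bar h_1\mapsto s)$ is finite. When it is positive, Lemma~\ref{lemNeutral} supplies the hypothesis of (b). Hence $\beta>0$ implies $\lambda(h_1,s)\neq0$. Further, if $\lambda(h_1,s)=\lambda(h_2,s)=i\neq0$, then by (a)
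\[
\frac{r(h_1\mapsto s,Y)}{c(h_1,s)}=r(g_i\mapsto s,Y)=\frac{r(h_2\mapsto s,Y)}{c(h_2,s)}
\]
for all $Y$ on $\bar h_1,\bar h_2,h_3,\bar h_3,\ldots,h_k,\bar h_k$. These are the limiting forms of (i) and (ii).

It remains to return to finite $n$. The Borel functions $\lambda$ and $\log c$ are limits in probability of continuous functions of finitely many entries. For every unpinned $h$, apply these functions to the array of $(h,g_1,g_2,\ldots)$, and round the approximation of $\lambda$ to a non-negative integer. Let the approximations improve, and let $\gamma_n$ tend to zero, sufficiently slowly. Then for each $k$ the array, the labels of $h_1,\ldots,h_k$ and the indicators of $s\in V_{h_1}$ converge jointly in distribution to $\cA_k$, its labels and the indicators of $\beta>0$. Assertions (i) and (ii) follow.
\end{proof}

\section{Bethe states}\label{secBethe}

\subsection{Factor graph models}\label{secModels}
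A sequence of templates is \emph{sparse} if
\[
\lim_{\Delta\to\infty}\limsup_{n\to\infty}\frac1N\sum_{u:\,|H_u|>\Delta}|H_u|=0.
\]
For instance, it suffices that $\sum_u|H_u|^2=O(N)$. Sparseness concerns the degrees only. The \emph{random factor graph} on a template is its uniformly random wiring.

\begin{example}\label{exCSP}\upshape
To obtain the usual factor graphs, let the left nodes be \emph{variables}, whose weight is the indicator that all their half-edges carry the same spin. The right nodes are the \emph{constraints}. Isolated variables are independent of everything else and can be omitted.

In the Poisson model of~\cite{CP}, each of $\mathrm{Po}(dn/k)$ constraints picks $k$ out of $n$ variables at random, together with a random weight function. Given the degrees and the weights, this is the random factor graph on a template, and $\sum_u|H_u|^2=O(N)$ a.a.s. With the indicator functions of clauses as weights we get the uniform distribution on the satisfying assignments of a random $k$-SAT formula. With $k=2$ and the weight $\mathbf 1\{s\neq s'\}$ we get graph coloring.
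\end{example}

\subsection{Bethe states}
A \emph{cavity} is a set $U$ of nodes that induces a tree. Let $E(U)$ be the set of edges with an endpoint in $U$. Let $\partial U$ be the set of their half-edges that belong to nodes outside $U$. A family of \emph{messages} $\nu$ has a distribution $\nu_h$ on $\Omega$ for each half-edge $h$, sent by the node of $h$. For $h\in H_u$ and $t\in\Omega^{E(U)}$ define
\[
\BP(\nu)_h(s)\propto\sum_{\tau\in\Omega^{H_u}:\,\tau_h=s}\psi_u(\tau)\prod_{g\in H_u\setminus\{h\}}\nu_{\bar g}(\tau_g),
\qquad
\bar\mu_U^\nu(t)\propto\prod_{u\in U}\psi_u(t|_{H_u})\prod_{h\in\partial U}\nu_h(t_h).
\]
A set $S\subseteq\Omega^E$ with $\mu_G(S)>0$ is an \emph{$(\eps,\ell)$-Bethe state} if there are messages $\nu$, for which all the normalizing constants above are positive, such that the following hold.
\begin{description}
\item[B1] $\frac1{2N}\sum_h\TV{\nu_h-\BP(\nu)_h}\leq\eps$.
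\item[B2] For all but $\eps N^\ell$ tuples $(e_1,\ldots,e_\ell)\in E^\ell$, and all cavities $U_1,\ldots,U_\ell$ with $|U_i|\leq\ell$ and $e_i\in E(U_i)$, the joint law under $\mu_G[\,\cdot\,|S]$ of the spins on $E(U_1),\ldots,E(U_\ell)$ is within total variation distance $\eps$ of $\bigotimes_i\bar\mu^\nu_{U_i}$.
\end{description}
Thus one approximate Belief Propagation fixed point describes almost all cavities at once, and distant cavities are independent. An \emph{$(\eps,\ell,L)$-decomposition} is a family of at most $L$ disjoint $(\eps,\ell)$-Bethe states of total mass at least $1-\eps$.

\begin{theorem}\label{thmMain}
Take any sparse sequence of templates, with arbitrary non-negative weights. Fix $\eps,C>0$ and $\ell\geq1$, and let $L=L(n)\to\infty$ with $L\leq q^N$. Then for large $n$ the random factor graph $G$ satisfies
\[
\pr\big[Z(G)>0\text{ and $G$ has no $(\eps,\ell,L)$-decomposition}\big]\leq L^{-C}.
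\]
\end{theorem}

By a diagonal argument we may let $\eps\to0$ and $\ell,C\to\infty$ slowly. Since the weights are unrestricted, the bound is uniform in them. In particular, the temperature may tend to zero at any rate. The states that we construct are subcubes, obtained by fixing $O(\log L)$ spins. The bound on the failure probability has the following consequence.

\begin{corollary}\label{corAdv}
Fix a sparse sequence of degrees and constants $\eps,\delta,C,K,\ell$. Give each node a list of at most $K$ non-negative weight functions. For large $n$, with probability at least $1-e^{-CN}$ the random wiring has the following property: \emph{every} choice of weights from the lists with $Z>0$ admits an $(\eps,\ell,e^{\delta N})$-decomposition.
\end{corollary}

For graphs with variables and constraints, \cite{CP} works with the \emph{standard messages} given $S$. The standard message from $x$ to $a$ is the marginal of $x$ given $S$ after the constraint $a$ is deleted. The one from $a$ to $x$ is the marginal of $x$ given $S$ after all constraints at $x$ except $a$ are deleted.

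\begin{corollary}\label{corSoft}
Suppose that the left nodes are variables and that all constraints have positive weights. Suppose also that $\max\psi_a/\min\psi_a$ is tight for the constraint $a$ containing a random right half-edge. Then Theorem~\ref{thmMain} holds with the standard messages in {\bf B1} and {\bf B2}.
\end{corollary}

This contains Theorem~3.3 and Corollary~3.4 of~\cite{CP}, and extends them to all sparse degree sequences. (There the error is averaged over cavities rather than edges. In the Poisson model this makes no difference, because the number of cavities of bounded size at a random edge has bounded moments.) Positivity cannot simply be dropped from Corollary~\ref{corSoft}.

\begin{example}\label{exMatch}\upshape
Take $n$ nodes of degree $d\geq6$ on each side and $\Omega=\{0,1\}$. Let each node require that exactly one of its edges has spin $1$. Then $\mu_G$ is uniform on the perfect matchings. By the van der Waerden bound for permanents~\cite{Eg} there are at least $d^nn!/n^n\geq(d/e)^n$ of them. To compare with~\cite{CP}, view the edges as variables and the nodes as constraints.

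Deleting one constraint changes nothing, as the remaining ones imply it by counting. So both standard messages into an edge $f$ equal its marginal $(1-p_f,p_f)$ given $S$. If their normalized product is to approximate this marginal, then $p_f$ must be close to $0$, $\frac12$ or $1$. If this happens for almost all $f$, then subadditivity of entropy over the left nodes bounds the entropy of $\mu_G[\,\cdot\,|S]$ by $n\log2+o(n)$. Since $d/e>2$, the set $S$ has exponentially small mass. Thus for \emph{every} wiring the standard messages fail in any decomposition into $\exp(o(n))$ states.
\end{example}

\medskip\paragraph{\em Discussion and related work.}
The closest earlier results are~\cite{CP,CPreg}, which followed the replica symmetric case~\cite{CPrs}. Both assume positive weights. In~\cite{CPreg} the free energy of the hard-core model is reached by taking limits. For hard constraints, the local structure of the Gibbs measure was known under further assumptions. Examples are permissive weights with decay of correlations~\cite{DM}, symmetric models below the condensation threshold~\cite{CKM}, and linear equations~\cite{XOR}. The recent proofs of the M\'ezard--Parisi formula~\cite{OAI,PanMP} determine the free energy of certain diluted models at positive temperature, and~\cite{PanSAT} passes to the ground state energy of random $k$-SAT. These results do not decompose the uniform distribution on the solutions. Conversely, we do not compute free energies.

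Two questions remain open. First, our proof uses compactness and gives no explicit dependence of $L$ on $\eps$. Second, Corollary~\ref{corAdv} excludes a superexponentially small fraction of the wirings. We do not know whether $\exp(o(N))$ Bethe states suffice for \emph{every} sequence of bounded-degree graphs whose girth tends to infinity. Apart from counting short cycles, the randomness of the wiring enters our argument only in Lemma~\ref{lemAC}.

\subsection{Proofs}
The proof of Theorem~\ref{thmMain} has three steps. Theorem~\ref{thmEx} forces multiplicative relations among the marginals of different cavities. Linear programming duality turns these relations into messages on the visible spins. This step parallels the description of closures of exponential families by binomial equations~\cite{GMS}. Finally, Brouwer's theorem supplies the messages on the invisible spins.

Suppose that the theorem fails, for some $\eps<1$. Along a subsequence, the wirings with $Z>0$ and no $(\eps,\ell,L)$-decomposition then have probability greater than $L^{-C}$. \emph{From now on $G$ is uniform on these wirings.} Put
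\[
\delta=\eps/4,\qquad k_0=\lceil16q/\eps^2\rceil,\qquad R=2(\ell+k_0).
\]
Let $\cN(e)$ be the set of nodes within distance $\ell+k_0-1$ of an endpoint of $e$. Call $e$ \emph{clean} if $\cN(e)$ induces a tree, consists of light nodes and is not incident with a pinned edge.

\begin{lemma}\label{lemClean}
We can choose $\Delta$ and $T$ so that the assumptions of Section~\ref{secRatios} hold, $q^{|P|}\leq L$, and a.a.s.\ all but $\eps N/(4\ell)$ edges are clean.
\end{lemma}
\begin{proof}
For every $j$ and $\xi>0$ there is $\Delta_j$ such that, in any wiring and for large $n$, at most $\xi N$ edges have a node of degree above $\Delta_j$ within distance $j$ of an endpoint. This follows from sparseness by induction on $j$, because a half-edge is joined to at most $\Delta_j^{j+1}$ edges by paths of $j+1$ nodes of degree at most $\Delta_j$. So we can fix $\Delta$ such that $\cN(e)$ is light for all but $\eps N/(12\ell)$ edges.

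Let $T=\lfloor\alpha\log L\rfloor$ for a small constant $\alpha>0$. Since $\log L\leq N\log q$, we can ensure that $q^{(B+2)T}\leq L$ and $B(B+2)T\leq\eps N/(12\ell)$. The second inequality bounds the number of edges that lie in the ball of a pinned edge. Condition \eqref{eqDensity} holds with the constant $2C/\alpha$.

If $\cN(e)$ does not induce a tree, it contains a cycle of length at most $R$. There are at most $(2N\Delta)^j$ potential cycles of length $j$ on light nodes. So for $m\leq N/(2R)$, the expected number of sets of $m$ disjoint such cycles of length at most $R$ in a uniform wiring is at most $O(1)^m/m!$. For $m=\Theta(N)$ this is $\exp(-\Omega(N\log N))$. The law of $G$ has density at most $q^{CN}$, so a.a.s.\ a maximal disjoint family has $o(N)$ cycles. Such a family meets every short cycle on light nodes. Hence cycles spoil only $o(N)$ further edges.
\end{proof}

Pass to the subsequence provided by Theorem~\ref{thmEx}. Let $\cU$ consist of the cavities $U$ with $\partial U\neq\emptyset$ whose nodes are light, whose paths have at most $R$ nodes and for which $E(U)\cap P=\emptyset$. We also include in $\cU$ every unpinned edge $e=\{h,\bar h\}$, as a degenerate cavity with no nodes, $E(e)=\{e\}$ and $\partial e=\{h,\bar h\}$.

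For $U\in\cU$ and $h\in\partial U$, all half-edges of $E(U)$ other than $h$ lie in the branch of $\bar h$. Each half-edge is in the boundary of boundedly many members of $\cU$. So statements that hold a.a.s.\ for $k$ generic half-edges hold a.a.s.\ for the boundary half-edges of all but $o(N^k)$ tuples in $\cU^k$.

For $t\in\Omega^{E(U)}$ and non-negative vectors $\nu_h$, not necessarily normalized, write
\[
\beta_U(t)=\beta_{E(U)}(t),\qquad
\rho_U(t)=\prod_{u\in U}\frac{\psi_u(t|_{H_u})}{\psi_u(\sigma|_{H_u})},\qquad
w_U^\nu(t)=\rho_U(t)\prod_{h\in\partial U}\nu_h(t_h).
\]
Our goal is $w_U^\nu=\beta_U+o(1)$. Call $t$ \emph{admissible} if $\rho_U(t)>0$ and $t_h\in V_h$ for all $h\in\partial U$.

For a constant $K$, let $\cU_K$ consist of those $U\in\cU$ for which $\max_t\beta_U(t)\leq K$, and for which $1\leq\lambda(h,s)\leq K$ and $|\log c(h,s)|\leq K$ whenever $h\in\partial U$ and $s\in V_h$. By \eqref{eqTight} and Theorem~\ref{thmEx}(i),
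\begin{equation}\label{eqUK}
\lim_{K\to\infty}\limsup_{n\to\infty}\Erw|\cU\setminus\cU_K|/N=0.
\end{equation}
For $U\in\cU_K$ and admissible $t$, call $h\in\partial U$ \emph{changed} if $t_h\neq\sigma_h$. Define
\[
a_U(t)=\rho_U(t)\prod_{h\text{ changed}}c(h,t_h)>0.
\]
Let $v_U(t)$ be the vector, indexed by $\{1,\ldots,K\}\times\Omega$, whose $(i,s)$-entry counts the changed $h$ with $t_h=s$ and $\lambda(h,s)=i$. These vectors lie in a finite set $\cV$ that does not depend on $n$.

\begin{lemma}\label{lemRel}
Fix $K$, $\eta>0$ and $m,m'\geq0$. A.a.s.\ all but $o(N^{m+m'})$ tuples $U_1,\ldots,U_m,U_1',\ldots,U'_{m'}\in\cU_K$ have the following property. If $t_i,t_j'$ are admissible, $\beta_{U_j'}(t_j')\geq\eta$ for all $j$, and $\sum_iv_{U_i}(t_i)=\sum_jv_{U'_j}(t'_j)$, then
\[
\frac{\prod_ia_{U_i}(t_i)}{\prod_ja_{U'_j}(t'_j)}=\frac{\prod_i\beta_{U_i}(t_i)}{\prod_j\beta_{U'_j}(t'_j)}+o(1).
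\]
\end{lemma}
\begin{proof}
We may assume that the cavities have disjoint edge sets. Consider modifications defined on all half-edges of these edges. Let $X$ assign $t_i$ on each $E(U_i)$ and $\sigma$ on each $E(U_j')$. Let $X'$ assign $\sigma$ on each $E(U_i)$ and $t_j'$ on each $E(U_j')$. By Proposition~\ref{propPin} and \eqref{eqTight},
\begin{equation}\label{eqProd}
r(X)=\prod_i\beta_{U_i}(t_i)+o(1),\qquad r(X')=\prod_j\beta_{U_j'}(t_j')+o(1).
\end{equation}
Since the vectors have equal sums, we can pair each changed half-edge $h$ of some $U_i$ with a changed half-edge $h'$ of some $U_j'$ that has the same new spin $s$ and the same label $\lambda$. Starting from $X$, process the pairs one at a time: reset $h$ to $\sigma_h$ and give $h'$ the spin $s$.

At each step, the rest of the current modification consists of a patch at $\bar h$, a patch at $\bar h'$, and patches at the two halves of one boundary edge of each remaining cavity. So Theorem~\ref{thmEx}(ii) applies. It shows that the old value of $r$ equals $c(h,s)/c(h',s)$ times the new value, up to $o(1)$. The additive form is justified because $r(X)$ and these factors are bounded.

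The final modification $X''$ agrees with $X'$ on all boundary half-edges. It differs from $X'$ only at the nodes of the cavities, all of whose half-edges are prescribed. The weights of these nodes factor out of the partition function, so exactly
\[
r(X'')=r(X')\prod_i\rho_{U_i}(t_i)\Big/\prod_j\rho_{U_j'}(t_j').
\]
Altogether $r(X)=r(X')\prod_ia_{U_i}(t_i)/\prod_ja_{U'_j}(t'_j)+o(1)$. Now divide by $r(X')\geq\eta^{m'}-o(1)$ and use \eqref{eqProd}.
\end{proof}

\begin{proposition}\label{propLP}
A.a.s.\ there are non-negative vectors $\nu^0_h$, with $\nu_h^0(\sigma_h)=1$ and $\nu^0_h(s)=0$ for $s\notin V_h$, such that for all but $o(N)$ members $U\in\cU$,
\[
w_U^{\nu^0}(t)=\beta_U(t)+o(1)\qquad\text{for all admissible }t.
\]
\end{proposition}
\begin{proof}
Fix $K$ and $\eta,\xi>0$. We look for a real vector $\Lambda$, indexed by $\{1,\ldots,K\}\times\Omega$. For $s\in V_h\setminus\{\sigma_h\}$ we will put
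\[
\nu^0_h(s)=c(h,s)\exp(\Lambda_{\lambda(h,s),s})
\]
if $1\leq\lambda(h,s)\leq K$, and $\nu^0_h(s)=1$ otherwise. For $U\in\cU_K$ and admissible $t$ this gives $w^{\nu^0}_U(t)=a_U(t)\exp\langle\Lambda,v_U(t)\rangle$. Hence $|w_U^{\nu^0}(t)-\beta_U(t)|\leq\eta$ is equivalent to
\begin{equation}\label{eqLP}
b^-_U(t)\leq\langle\Lambda,v_U(t)\rangle\leq b_U^+(t),\qquad\text{where }b^\pm_U(t)=\log\frac{\beta_U(t)\pm\eta}{a_U(t)},
\end{equation}
with $b_U^-(t)=-\infty$ if $\beta_U(t)\leq\eta$.

For $v\in\cV$, let $b_v^+$ be the least real number such that at least $\xi N$ members $U\in\cU_K$ have an admissible $t$ with $v_U(t)=v$ and $b_U^+(t)\leq b_v^+$. Let $b_v^+=\infty$ if there is no such number. Symmetrically, let $b^-_v$ be the greatest real number such that at least $\xi N$ members have an admissible $t$ with $v_U(t)=v$ and $b^-_U(t)\geq b_v^-$, or $-\infty$ if there is none. Any solution of the system
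\begin{equation}\label{eqLP2}
b_v^-\leq\langle\Lambda,v\rangle\leq b_v^+\qquad(v\in\cV)
\end{equation}
satisfies \eqref{eqLP} for all but $2|\cV|\xi N$ members of $\cU_K$.

Suppose that \eqref{eqLP2} has no solution. By Farkas' lemma there are $y_v,y'_v\geq0$, vanishing wherever the corresponding bound is infinite, such that
\[
\sum_vy_vv=\sum_vy'_vv,\qquad\sum_vy_vb_v^+<\sum_vy'_vb_v^-.
\]
The non-negative solutions of the first equation form a rational cone that depends only on $\cV$. So we may take $(y,y')$ from a fixed finite list of integer generators. Let $m=\sum y_v$ and $m'=\sum y_v'$, so that $m+m'\geq1$.

By the definition of $b_v^\pm$, at least $(\xi N)^{m+m'}$ tuples $(U_i),(U_j')$ then have admissible $t_i,t_j'$ whose vectors have equal sums and which satisfy $\sum_ib^+_{U_i}(t_i)<\sum_jb^-_{U'_j}(t'_j)$. Abbreviating $a_i=a_{U_i}(t_i)$ and so on, this means that $\beta_j'>\eta$ for all $j$ and
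\[
\frac{\prod_ia_i}{\prod_ja'_j}>\frac{\prod_i(\beta_i+\eta)}{\prod_j(\beta'_j-\eta)}\geq\frac{\prod_i\beta_i}{\prod_j\beta_j'}+\eta'.
\]
Here $\eta'>0$ depends only on $\eta,K,m,m'$, because $\beta'_j\leq K$. By Lemma~\ref{lemRel} this a.a.s.\ does not happen. So \eqref{eqLP2} is solvable a.a.s. Finally, let $K\to\infty$, $\eta\to0$ and $|\cV|\xi\to0$ sufficiently slowly, and use \eqref{eqUK}.
\end{proof}

The vectors $\nu^0$ need not satisfy {\bf B1}. A spin may be invisible on an edge because one side forbids it, while the other side favors it. To repair this we use an unnormalized, and hence monotone, version of Belief Propagation. For $h\in H_u$ with edge $e$, let
\[
(\cB\nu)_h(s)=\frac1{z_h}\sum_{t\in\Omega^{H_u}:\,t_h=s}\rho_{\{u\}}(t)\prod_{g\in H_u\setminus\{h\}}\nu_{\bar g}(t_g),
\qquad z_h=\frac{\mu^P_e(\sigma_e)}{\mu^P_{E(\{u\})}(\sigma|_{E(\{u\})})}\geq1.
\]
Define $\nu^1,\nu^2,\ldots$ by
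\[
\nu_h^{k+1}(s)=\begin{cases}\nu^0_h(s)&\text{if }s\in V_h,\\(\cB\nu^k)_h(s)&\text{if }s\notin V_h.\end{cases}
\]
As $\nu^0$ vanishes on invisible spins and $\cB$ is monotone, we have $\nu^0\leq\nu^1\leq\cdots$ entrywise.

\begin{lemma}\label{lemEnv}
A.a.s.\ all but $o(N)$ clean edges $e$ satisfy the following, uniformly for all $\nu$ with $\nu^0\leq\nu\leq\nu^{k_0}$.
\begin{enumerate}[(i)]
\item For every cavity $U$ with $|U|\leq\ell$ and $e\in E(U)$, and every $t$, we have $w^\nu_U(t)=\beta_U(t)+o(1)$.
\item For $h\in e$ and $s\in V_h$ we have $(\cB\nu)_h(s)=(1+o(1))\nu^0_h(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After discarding $o(N)$ clean edges, we may assume that the estimate of Proposition~\ref{propLP} holds for $e$ and for all cavities inside $\cN(e)$. (A cavity with empty boundary is a connected component, so $w=\beta$ exactly. If $\rho_U(t)=0$, both sides vanish.) By \eqref{eqTight} we may also assume that $\beta_{U'}(t')=o(1)$ whenever $U'\subseteq\cN(e)$ and $t'$ contains an invisible spin, because then $\mu^P_{E(U')}(t')\leq\gamma_n$.

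If all boundary spins of $t$ are visible, then $w_U^\nu(t)=w_U^{\nu^0}(t)$ and (i) follows. Otherwise $\beta_U(t)=o(1)$ and $w_U^\nu(t)\leq w_U^{\nu^{k_0}}(t)$. Expand each factor $\nu_h^k(s)$ with $s$ invisible and $k\geq1$ by its definition, and repeat. Each expansion adds one node to the cavity. As $\cN(e)$ induces a tree and $z_h\geq1$, this bounds $w_U^{\nu^{k_0}}(t)$ by a sum of boundedly many terms $w_{U'}^{\nu^0}(t')$. Here $U\subseteq U'\subseteq\cN(e)$, and $t'$ extends $t$ and has visible boundary spins. Each term equals $\beta_{U'}(t')+o(1)=o(1)$. This proves (i).

For (ii), let $h\in H_u$. Applying (i) to $\{u\}$ gives
\[
\nu^0_{\bar h}(s)\,(\cB\nu)_h(s)=\frac1{z_h}\sum_{t:\,t_h=s}w^\nu_{\{u\}}(t)=\beta_e(s)+o(1).
\]
The degenerate cavity $e$ gives $\nu^0_{\bar h}(s)\nu^0_h(s)=\beta_e(s)+o(1)$. By Theorem~\ref{thmEx}(i), $\log\beta_e(s)$ is tight for visible $s$. So, after discarding another $o(N)$ edges, we may divide the two estimates.
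\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We show that a.a.s.\ the subcube $S=\{\tau:\tau|_P=\sigma|_P\}$ is an $(\eps,\ell)$-Bethe state.

Let $m_h=\sum_s\nu^0_h(s)\geq1$ and $M_h=m_h/\delta$, and set
\[
\theta_h^k=\frac1{m_h}\sum_s\Big(\min\{\nu_h^{k+1}(s),M_h\}-\min\{\nu_h^k(s),M_h\}\Big)\geq0.
\]
The sum of $\theta^k_h$ over $k$ telescopes to at most $q/\delta$. So we can fix $k<k_0$ such that the average of $\theta_h^k$ over $h$ is at most $q/(\delta k_0)\leq\eps/4$.

For $\nu^0\leq\nu\leq\nu^k$ define
\[
\alpha_h=\frac{M_h}{\max\{M_h,\sum_{s\notin V_h}(\cB\nu)_h(s)\}},\qquad
y_h(s)=\begin{cases}\nu_h^0(s)&\text{if }s\in V_h,\\\alpha_h\,(\cB\nu)_h(s)&\text{if }s\notin V_h.\end{cases}
\]
The map $\nu\mapsto\min\{y,\nu^k\}$, taken entrywise, is continuous and sends the box $\{\nu^0\leq\nu\leq\nu^k\}$ into itself. By Brouwer's theorem it has a fixed point $\nu$. Our messages are the normalizations of the $\nu_h$. Since $\nu_h(\sigma_h)=1$ for all $h$ and $\sigma$ has positive weight, all normalizing constants are positive.

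We verify {\bf B1}. By monotonicity, $y_h(s)\leq\min\{\nu_h^{k+1}(s),M_h\}$. Together with $\nu=\min\{y,\nu^k\}$ this gives
\[
\sum_s|y_h(s)-\nu_h(s)|\leq m_h\theta_h^k.
\]
As $\nu_h$ has total mass at least $m_h$, the normalizations of $\nu_h$ and $y_h$ are within total variation distance $\theta_h^k$.

Next let $h$ belong to an edge as in Lemma~\ref{lemEnv}. If $\alpha_h=1$, then by part (ii) the normalizations of $y_h$ and $(\cB\nu)_h$ differ by $o(1)$. If $\alpha_h<1$, then both give mass at most $\delta+o(1)$ to $V_h$, and they are proportional outside $V_h$. So they differ by at most $\delta+o(1)$. The normalization of $(\cB\nu)_h$ is $\BP(\nu)_h$. Allowing for the edges that are not clean, the average in {\bf B1} is at most $\eps/4+\delta+\eps/(4\ell)+o(1)<\eps$.

We turn to {\bf B2}. The measures $\bar\mu_U^\nu$ and $\mu^P_{E(U)}$ are the normalizations of $w_U^\nu$ and $\beta_U$, and both vectors have total mass at least one. So Lemma~\ref{lemEnv}(i) shows that they differ by $o(1)$. For all but $(\eps/4+o(1))N^\ell$ tuples, each $e_i$ is as in Lemma~\ref{lemEnv} and the balls $\nabla(e_i)$ are asymptotically independent by Proposition~\ref{propPin}. Since $E(U_i)\subseteq\nabla(e_i)$, we obtain {\bf B2}.

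Thus $S$ is a Bethe state a.a.s. Given $G$ and $P$, each subcube is selected with probability equal to its Gibbs mass. Hence for large $n$ there are values of $G$ and $P$ for which the subcubes that are Bethe states have total mass at least $1-\eps$. There are at most $q^{|P|}\leq L$ of them. This contradicts the choice of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAdv}]
We may assume that $\delta\leq\log q$. For each $n$, take the choice of weights with the largest failure probability. Apply Theorem~\ref{thmMain} to this sequence with $L=e^{\delta N}$ and exponent $(C+2\log K)/\delta$. Then take a union bound over the at most $K^{2N}$ choices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSoft}]
Apply Theorem~\ref{thmMain} with a much smaller $\eps$ and a larger $\ell$, and let $\nu$ be the messages of a state $S$. By the proof of Lemma~\ref{lemClean}, outside an event of probability $\exp(-\Omega(N\log N))$, all but an arbitrarily small fraction of the edges have acyclic neighborhoods with bounded degrees and bounded weight ratios. We consider only such neighborhoods.

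Deleting constraints amounts to dividing $\mu_G[\,\cdot\,|S]$ by their weights and renormalizing. This increases total variation distances by at most a bounded factor. Apply {\bf B2} to the cavity $\{a\}$ and divide by $\psi_a$. This shows that the standard message from $x$ to $a$ is close to $\nu_{x\to a}$. Next apply {\bf B2} to the cavity formed by $x$ and its constraints, and divide by the weights of all of them except $a$. This shows that the standard message from $a$ to $x$ is close to $\BP(\nu)_{a\to x}$. By {\bf B1} it is therefore close to $\nu_{a\to x}$ on average.

The entries of $\BP(\nu)_{a\to x}$ are bounded away from zero, and hence so are the normalizing constants in $\BP$ and $\bar\mu_U$. So these maps are Lipschitz near $\nu$. Consequently {\bf B1} and {\bf B2} carry over to the standard messages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCol}]
Given its number of edges, $\GG$ has the law of the coloring model of Example~\ref{exCSP} conditioned on being simple. This event has probability bounded away from zero. So by Theorem~\ref{thmMain}, for any fixed $\eps'$ and $\ell$, a.a.s.\ $\GG$ is uncolorable or has an $(\eps',\ell,L)$-decomposition. For large $\ell$, all but an arbitrarily small fraction of the neighborhoods $\nabla_{u,r}$ correspond to cavities with at most $\ell$ nodes. Every non-isolated vertex is incident with an edge, and $N=\Theta(n)$ a.a.s. Hence for small $\eps'$, condition {\bf B1} gives (i), and {\bf B2} gives (ii) and (iii).
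\end{proof}

\end{document}
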